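\documentclass[11pt,reqno]{amsart}
\usepackage[vmargin=2cm,hmargin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\title{Ranks of Overpartitions: A Short Proof of the Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\hsum}{\sideset{}{'}\sum_h}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\begin{abstract}
We give a short proof of Ciolan's asymptotic formula for the coefficients of the overpartition rank generating function at a root of unity of order $c>2$, and we sharpen its error term from $O_c(n^\varepsilon)$ to $O_c(\log^2n)$. One change of basis in a lattice sum describes the function near every rational point, and a smooth partition of unity takes the place of the Farey dissection. No Mordell integrals or incomplete Kloosterman sums occur.
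\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Motivation}
An \textit{overpartition} of $n$ is obtained from a partition of $n$ by choosing, for each part size that occurs, whether to overline its first copy. Its \textit{rank} is the difference between the largest part and the number of parts. Let $\ol N(m,n)$ count the overpartitions of $n$ of rank $m$. The distribution of the rank in residue classes is governed by the numbers
\[A\left(\frac ac;n\right):=\sum_{m\in\Z}\ol N(m,n)e^{\frac{2\pi iam}{c}}.\]

Ciolan \cite[Theorem 1]{Ciolan} determined them up to an error $O_c(n^\varepsilon)$, building on work of Andrews \cite{AndrewsThesis} and Bringmann \cite{B} on ordinary partitions. His proof starts from the six transformation laws of Bringmann and Lovejoy \cite{BJoy}, which involve five auxiliary series and a family of Mordell integrals. It then estimates these integrals, adapts Andrews' bound for incomplete Kloosterman sums, and treats eight sums over Farey arcs. The applications in \cite{Ciolan2} and \cite{ZZ} rest on the same argument, and we know of no other proof. For related statistics there are exact formulas. Sun \cite{Sun} proved one for partition ranks to prime moduli, and Jennings-Shaffer and Uncu \cite[Section 8]{JSU} outline proofs for Dyson's rank to all moduli and for the $M_2$-rank of overpartitions. These works need Maass--Poincar\'e series and cancellation in sums of Kloosterman sums.

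Our goal is to prove Ciolan's theorem directly. Apart from textbook facts, we quote only the generating function \eqref{Lovejoy} and the classical transformation law \eqref{Ptrans} of the partition function. Three things shorten the argument.

First, we replace the generating function by a lattice sum divided by a theta function. This does not alter the Fourier coefficients of positive index, and it reduces the transformation law to a change of basis. Lattice sums of this kind are not new: Eguchi and Sugawara \cite{ES} used them to express Zwegers' completions \cite{Zwegers} of Appell--Lerch sums. We prove the identities we need.

Second, we dissect the circle by a partition of unity for $\mathrm{SL}_2(\Z)$, a standard device in the theory of automorphic forms. As in the $\delta$-method of Duke, Friedlander and Iwaniec \cite{DFI}, smoothing leaves only complete exponential sums.

Third, these sums are needed only on average over the modulus. It is therefore enough to find cancellation at the primes that divide the modulus exactly once, where Sali\'e's elementary evaluation \cite{Salie} applies.

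After fixing notation we state the theorem. Section \ref{Strategy} sets up the three tools, and Section \ref{Proof} combines them. We do not revisit the rank inequalities that are derived in \cite{Ciolan} as applications.

\subsection{Notation and preliminaries}
Write $e(w):=e^{2\pi iw}$ and $q:=e(\tau)$, where $\tau=x+iy$ and $y>0$. We use principal square roots and put $\sgn0:=0$. We fix coprime integers $0<a<c$ with $c>2$ and set $\alpha:=a/c$. All implied constants depend at most on $c$.

With $P(q):=\prod_{n\ge1}(1-q^n)^{-1}$, overpartitions are generated by $\ol P(q):=P(q)^2/P(q^2)$, and an identity of Gauss reads
\[\frac1{\ol P(q)}=\theta(\tau):=\sum_{m\in\Z}(-1)^mq^{m^2}.\]
Lovejoy \cite{Lovejoy} showed that
\begin{equation}\label{Lovejoy}
\O(u;q):=\sum_{n\ge0}\sum_{m\in\Z}\ol N(m,n)u^mq^n=\ol P(q)\sum_{m\in\Z}(-1)^mq^{m^2}\frac{(1-u)(1-u^{-1})q^m}{(1-uq^m)(1-u^{-1}q^m)}.
\end{equation}
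For $u=e(\alpha)$ the last fraction equals $\frac12\tan(\pi\alpha)\big(\cot\pi(\alpha+m\tau)+\cot\pi(\alpha-m\tau)\big)$. Hence
\begin{equation}\label{cot}
\O(e(\alpha);q)=\sum_{n\ge0}A(\alpha;n)q^n=\tan(\pi\alpha)\,\ol P(q)\sum_{m\in\Z}(-1)^mq^{m^2}\cot\pi(\alpha+m\tau).
\end{equation}

For $k\ge1$, let $\widetilde k\in\{0,1\}$ be the residue of $k$ modulo $2$, and let $\sum_h'$ run over the $0\le h<k$ with $(h,k)=1$. For each $h$ coprime to $k$ we choose integers $h',k'$ with
\[kk'-hh'=1,\qquad\text{and with $h'$ even whenever $k$ is odd.}\]
Put $\omega_{h,k}:=e^{\pi is(h,k)}$, where $s(h,k)$ is the Dedekind sum, and
\[\Omega_{h,k}:=\begin{cases}\omega_{h,k}^2/\omega_{2h,k}&\text{if $k$ is odd},\\ \omega_{h,k}^2/\omega_{h,k/2}&\text{if $k$ is even},\end{cases}
\qquad K_k(n,m):=\hsum\Omega_{h,k}\,e\left(\frac{nh+mh'}k\right).\]

Now let $k$ be odd. If $c\mid k$, define
\[B_{a,c,k}(n,m):=-\frac{\tan(\pi\alpha)}{\sqrt2}\hsum\Omega_{h,k}\,\frac{e(-k\alpha^2h')}{\sin(\pi\alpha h')}\,e\left(\frac{nh+mh'}k\right).\]
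If $c\nmid k$, write $k\alpha=f+\lambda$ with $f\in\Z$ and $0<\lambda<1$. For integers $r\ge0$ define
\begin{equation}\label{delta}
(\delta_{c,k,r},\,m_{a,c,k,r}):=\begin{cases}
\Big(\big(\frac14-\lambda\big)^2-r\lambda,\ -f\big(f+r+\frac12\big)\Big)&\text{if }0<\lambda\le\frac14,\\
(0,\,0)&\text{if }\frac14<\lambda\le\frac34,\\
\Big(\big(\lambda-\frac34\big)^2-r(1-\lambda),\ -(f+1)\big(f-r+\frac12\big)\Big)&\text{if }\frac34<\lambda<1.
\end{cases}
\end{equation}
Taking the plus sign in the first of these cases and the minus sign in the third, put
\[D_{a,c,k}(n,m):=\pm\frac{\tan(\pi\alpha)}{\sqrt2}K_k(n,m).\]

\subsection{Statement of results}
\begin{Thm}\label{MainThm}
Let $0<a<c$ be coprime integers with $c>2$. For $n\ge2$ we have
\begin{align*}
A\left(\frac ac;n\right)&=i\sqrt{\frac2n}\sum_{\substack{1\le k\le\sqrt n\\c\mid k,~2\nmid k}}\frac{B_{a,c,k}(-n,0)}{\sqrt k}\sinh\left(\frac{\pi\sqrt n}k\right)\\
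&\quad+2\sqrt{\frac2n}\sum_{\substack{1\le k\le\sqrt n\\c\nmid k,~2\nmid k\\r\ge0,~\delta_{c,k,r}>0}}\frac{D_{a,c,k}(-n,m_{a,c,k,r})}{\sqrt k}\sinh\left(\frac{4\pi\sqrt{\delta_{c,k,r}n}}k\right)+O_c(\log^2n).
\end{align*}
\end{Thm}

\begin{rem}
This is \cite[Theorem 1]{Ciolan} with a smaller error term. That paper uses $k_1=k/(c,k)$, $c_1=c/(c,k)$ and the least non-negative residue $\ell$ of $ak_1$ modulo $c_1$. Thus $\lambda=\ell/c_1$ and $f=(ak_1-\ell)/c_1$, and multiplying out \eqref{delta} gives the definitions used there. The further condition $c_1\ne4$ imposed there on the second sum is automatic, because $\delta_{c,k,r}\le0$ for $\lambda\in\{\frac14,\frac34\}$.
\end{rem}

\begin{exa}
For $a=1$ and $c=3$ the second sum is empty. From $\Omega_{1,3}=\ol{\Omega_{2,3}}=e^{\pi i/6}$ we find that the term $k=3$ gives\footnote{The constants differ from those printed in Example 1 of the arXiv version of \cite{Ciolan}. The signs found here agree with Theorem 3 of that paper.}
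\[A\left(\frac13;n\right)\sim\frac2{\sqrt{3n}}\sinh\left(\frac{\pi\sqrt n}3\right)\cdot\begin{cases}1&\text{if }n\equiv0,1\pmod3,\\-2&\text{if }n\equiv2\pmod3.\end{cases}\]
For $n=3,4,5$ the left-hand side is $2,2,-6$, and the right-hand side is about $1.99,\,2.31,\,-5.32$.
\end{exa}

\section{Strategy of the proof}\label{Strategy}
We apply a smooth circle method (Lemma \ref{circle}) to a function $F$ whose $n$-th Fourier coefficient is $A(\alpha;n)$ (Lemma \ref{coeff}). Near $h/k$ this function has an explicit expansion (Lemma \ref{trans}). Its finitely many growing terms produce the main term, and Lemma \ref{Kloost} controls the rest. Given $h$ and $k$, we always use the coordinates
\[\tau=\frac{h+iz}k,\qquad\tau_1:=\frac{h'+i/z}k=\frac{h'\tau-k'}{k\tau-h},\qquad y_1:=\IM(\tau_1)=\frac y{|z|^2},\]
where $\RE(z)>0$. We write $q_1:=e(\tau_1)$ and, for real $s$,
\[Q^s:=e^{-\frac{2\pi s}{kz}},\qquad\text{so that}\qquad|Q^s|=e^{-2\pi sy_1}.\]
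For fixed $k$ and $z$, neither $Q^s$ nor $y_1$ depends on $h$.

\subsection{Circle method}
\begin{Lem}\label{circle}
There is a smooth $1$-periodic function $\psi$ on the upper half-plane, equal to $1$ for $y\ge2$, with the following property. If $F$ is continuous and $1$-periodic, $n\ge2$ and $T:=2/\sqrt n$, then
\begin{equation}\label{dissection}
\int_{i/n}^{1+i/n}F(\tau)e(-n\tau)\,d\tau=\sum_{k\le2\sqrt n}\frac1k\int_{-T}^Te^{\frac{2\pi nz}k}\hsum e\left(-\frac{nh}k\right)\psi(\tau_1)F(\tau)\,dt,\qquad z=\frac kn+it.
\end{equation}
Everywhere on the right-hand side we have $y_1\ge\frac18$.
\end{Lem}

\begin{proof}
Let $\varphi$ be a smooth function that vanishes on $(-\infty,\frac12]$ and is positive elsewhere. Let $\gamma$ run over the cosets in $\Gamma_\infty\backslash\mathrm{SL}_2(\Z)$, where $\Gamma_\infty$ is the stabilizer of $\infty$, and set
\[\psi(\tau):=\frac{\varphi(y)}{\sum_\gamma\varphi(\IM(\gamma\tau))}.\]
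The denominator is a locally finite sum invariant under $\mathrm{SL}_2(\Z)$. It is positive, since every orbit contains a point with $y\ge\sqrt3/2$. Hence $\psi$ is smooth and $1$-periodic, and $\sum_\gamma\psi(\gamma\tau)=1$. The non-trivial cosets are represented by the maps $\tau\mapsto\tau_1$ with $k\ge1$, $h\in\Z$ and $(h,k)=1$. They satisfy $y_1\le1/y$, so $\psi=1$ for $y\ge2$.

Insert $\sum_\gamma\psi(\gamma\tau)=1$ on the left of \eqref{dissection}. The trivial coset contributes nothing, as $y=1/n\le\frac12$. By periodicity, the terms with $h$ in a fixed class modulo $k$ combine to one integral over the whole line $y=1/n$, that is, over $t\in\R$. On this line $y_1=1/(n|z|^2)$, so $\psi(\tau_1)=0$ unless $|z|^2<2/n$. We may therefore restrict to $k\le2\sqrt n$ and $|t|\le T$, and then $|z|^2\le8/n$.
\end{proof}

\subsection{A lattice sum}
Define
\[g_y(w):=\frac{e^{-\pi|w|^2/y}}{\pi w},\qquad S(\tau):=\sum_{m,l\in\Z}e\left(m\left(\tfrac12-\alpha\right)\right)g_y(\alpha+m\tau+l),\qquad F(\tau):=\tan(\pi\alpha)\,\ol P(q)S(\tau).\]
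The series converges absolutely. We shall sum it one row at a time, in terms of
\[\chi(\mu,\nu):=\begin{cases}\sgn\mu+\sgn(\nu-\mu)&\text{if }\mu\ne0,\\0&\text{if }\mu=0,\end{cases}\qquad E_y(t):=2\sqrt y\,\sgn(t)\int_{|t|}^\infty e^{-\pi ys^2}ds.\]
Note that
\begin{equation}\label{easy}
\chi(\mu,\nu)\ne0\ \Longrightarrow\ \mu\nu\ge\mu^2>0,\qquad\text{and}\qquad|E_y(t)|\le e^{-\pi yt^2},
\end{equation}
the latter because $s^2\ge t^2+(s-|t|)^2$ for $s\ge|t|$.

\begin{Lem}\label{row}
Let $\rho\in\R$ and $w\in\C\setminus\Z$, and write $\IM(w)=\mu y$. If $\mu\ne0$, then
\begin{equation}\label{rowsum}
\sum_{l\in\Z}e(-\rho l)g_y(w+l)=-i\sum_{\nu\in\Z+\rho}\big(\chi(\mu,\nu)-E_y(\nu-\mu)\big)e(\nu w).
\end{equation}
If $\mu=0$, the same holds after adding to the right-hand side $\cot(\pi w)$ in case $\rho\in\Z$, and $1/\sin(\pi w)$ in case $\rho\in\Z+\frac12$.
\end{Lem}

\begin{proof}
Let $\mu\ne0$. By Poisson summation the left-hand side is $\sum_{\nu\in\Z+\rho}\widehat g(\nu)e(\nu w)$, where
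\[\widehat g(\nu):=\int_{\R+i\mu y}g_y(v)e(-\nu v)\,dv.\]
Differentiation in $\nu$ cancels the denominator of $g_y$ and leaves a Gaussian integral, so $\widehat g\,'(\nu)=-2i\sqrt y\,e^{-\pi y(\nu-\mu)^2}$. Since $|e(-\nu v)|=e^{2\pi\mu\nu y}$, we also have $\widehat g(\nu)\to0$ as $\mu\nu\to-\infty$. Therefore
\[i\,\widehat g(\nu)=\sgn\mu+2\sqrt y\int_0^{\nu-\mu}e^{-\pi ys^2}ds=\chi(\mu,\nu)-E_y(\nu-\mu).\]
For the last claim let $\mu\to0^+$. The geometric series $-i\sum_\nu(1+\sgn\nu)e(\nu w)$ equals $\cot(\pi w)$ or $1/\sin(\pi w)$, respectively. The remaining coefficients $i\,\widehat g(\nu)-1-\sgn\nu$ tend to $-E_y(\nu)$ and have Gaussian decay in $\nu$ uniformly for $0<\mu<1$, so we may pass to the limit termwise.
\end{proof}

\begin{Lem}\label{coeff}
The function $F$ is continuous and $1$-periodic, and for this $F$ the left-hand side of \eqref{dissection} equals $A(\alpha;n)$.
\end{Lem}

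\begin{proof}
Apply Lemma \ref{row} with $\rho=0$, $w=\alpha+m\tau$ and $\mu=m$, and write $\nu=m+j$. For $m\ne0$ we have $-i\sum_j(\sgn m+\sgn j)e(jw)=\cot(\pi w)$, and for $m=0$ the lemma itself supplies the cotangent. Thus
\[S(\tau)=\sum_{m\in\Z}(-1)^mq^{m^2}\cot\pi(\alpha+m\tau)+i\sum_{j\in\Z}E_y(j)e(j\alpha)\sum_{m\in\Z}(-1)^mq^{m^2+jm},\]
with absolute convergence by \eqref{easy}. For odd $j$ the innermost sum vanishes, as $m\mapsto-j-m$ shows. For $j=2s$ it equals $(-1)^sq^{-s^2}\theta(\tau)$. By \eqref{cot},
\[F(\tau)=\sum_{n\ge0}A(\alpha;n)q^n+i\tan(\pi\alpha)\sum_{s\ne0}(-1)^sE_y(2s)e(2s\alpha)q^{-s^2},\]
and the second series contains only negative frequencies in $x$.
\end{proof}

\subsection{Modular transformation laws}
We start from the classical formula (see, e.g., \cite[Chapter 5]{AndrewsBook})
\begin{equation}\label{Ptrans}
P(q)=\omega_{h,k}\,z^{\frac12}e^{\frac\pi{12k}\left(\frac1z-z\right)}P(q_1).
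\end{equation}
It applies to $P(q^2)$ with $(h,h',k,z)$ replaced by $(2h,h'/2,k,2z)$ if $k$ is odd, and by $(h,h',k/2,z)$ if $k$ is even. This gives
\begin{equation}\label{Pbar}
\ol P(q)=2^{-\widetilde k/2}\,\Omega_{h,k}\,z^{\frac12}Q^{-\widetilde k/16}H,\qquad H:=\begin{cases}P(q_1)^2/P(e(\tau_1/2))&\text{if $k$ is odd},\\P(q_1)^2/P(q_1^2)&\text{if $k$ is even}.\end{cases}
\end{equation}

\begin{Lem}\label{trans}
With $\mu:=M+k\alpha$ and $\nu:=J+\frac k2-k\alpha$, we have
\begin{equation}\label{Strans}
zS(\tau)=\beta+\sum_{M,J\in\Z}e\left(\frac{MJh'}k\right)\big(\chi(\mu,\nu)-E_{y_1}(\nu-\mu)\big)Q^{\mu\nu},
\end{equation}
where $\beta:=0$ if $c\nmid k$, while for $c\mid k$
\[\beta:=-i\,e(-k\alpha^2h')\cdot\begin{cases}1/\sin(\pi\alpha h')&\text{if $k$ is odd},\\(-1)^{k\alpha}\cot(\pi\alpha h')&\text{if $k$ is even}.\end{cases}\]
\end{Lem}

\begin{proof}
We have $1=-iz(k\tau_1-h')$ and $\tau=-iz(h\tau_1-k')$. The substitution $M=mh+lk$, $L=-mk'-lh'$ has determinant $1$ and satisfies $m=-Mh'-Lk$. It gives
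\[\alpha+m\tau+l=-iz(w_M+L),\qquad w_M:=\mu\tau_1-\alpha h'=\frac{Mh'+i\mu/z}k.\]
Put $\rho:=\frac k2-k\alpha$. Since $g_y(-izw)=\frac iz\,g_{y_1}(w)$, we obtain
\[zS(\tau)=i\sum_{M\in\Z}e\left(-\frac{\rho Mh'}k\right)\sum_{L\in\Z}e(-\rho L)g_{y_1}(w_M+L).\]
Now apply Lemma \ref{row}, noting that $\IM(w_M)=\mu y_1$ and $e(-\rho Mh'/k)e(\nu w_M)=e(MJh'/k)Q^{\mu\nu}$. A row with $\mu=0$ occurs exactly when $c\mid k$. For this row $w_M=-\alpha h'\notin\Z$, $\rho\in\Z+\frac k2$ and $e(-\rho Mh'/k)=(-1)^{k\alpha h'}e(-k\alpha^2h')$. As $h'$ and $k$ have opposite parity, the additional term in Lemma \ref{row} contributes $\beta$.
\end{proof}

\subsection{Kloosterman sums}
Let $K_k^*:=\max_{m,n\in\Z}|K_k(n,m)|$. To estimate it we express the multiplier by a Gauss sum, an idea familiar from Selberg's formula for the Kloosterman sums of the partition function (see \cite{Rademacher}).

\begin{Lem}\label{Kloost}
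For $X\ge2$ we have $\sum_{k\le X}K_k^*/k\ll\sqrt X\log^2X$.
\end{Lem}

\begin{proof}
Let $G_k(h,b):=\sum_{j\bmod k}e((hj^2+bj)/k)$. Poisson summation in each class modulo $k$ yields
\[\theta(\tau)=(2kz)^{-\frac12}\sum_{b\in\Z}G_k(h,b)\,Q^{\frac14\left(b-\frac k2\right)^2}.\]
Multiply this by \eqref{Pbar} and let $z\to0^+$. Only $b=(k\pm\widetilde k)/2$ survives, and for odd $k$ the two values give the same Gauss sum (replace $j$ by $-j$). With $b:=\lfloor k/2\rfloor$ we get $\ol{\Omega_{h,k}}=\Omega_{h,k}^{-1}=(2^{1-\widetilde k}k)^{-1/2}G_k(h,b)$. Hence
\begin{equation}\label{double}
|K_k(n,m)|\le\frac1{\sqrt k}\left|\hsum\ \sum_{j\bmod k}e\left(\frac{-hj^2-bj+nh-mh^{-1}}k\right)\right|,
\end{equation}
where inverses are taken with respect to the modulus in the denominator.

Write $k=uv$, where $u$ is the product of the primes that divide $k$ exactly once. By the Chinese Remainder Theorem, the double sum is a product of sums of the same shape, with the numerator multiplied by a unit, to the moduli $v$ and $p\mid u$. Expanding the square shows that $|G_v(h,b)|^2\le2v$ whenever $(h,v)=1$, so the factor belonging to $v$ is at most $v\sqrt{2v}$ in absolute value.

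We claim that the factor belonging to $p$ is at most $2p$ in absolute value. This is trivial for $p=2$. For odd $p$ put $G:=G_p(1,0)$, so that $|G|=\sqrt p$. Completing the square in $j$ turns the factor into $\pm G\,\Sigma$, where
\[\Sigma=\sum_{h=1}^{p-1}\left(\frac hp\right)e\left(\frac{n_0h+m_0h^{-1}}p\right)\]
for some integers $m_0,n_0$. This is a Sali\'e sum \cite{Salie}, and we recall the standard proof that $|\Sigma|\le2\sqrt p$. If $p\mid m_0n_0$, then $\Sigma$ is zero or a Gauss sum. Otherwise $h\mapsto m_0(n_0h)^{-1}$ shows that $\Sigma=\big(\frac{m_0n_0}p\big)\Sigma$, so we may assume that $m_0n_0\equiv s^2\not\equiv0\pmod p$. Then
\[\left(\frac{-n_0}p\right)G\,\Sigma=\sum_{h=1}^{p-1}\ \sum_{j\bmod p}e\left(\frac{n_0h(1-j^2)+2sj}p\right)=2p\cos\left(\frac{4\pi s}p\right),\]
where the first equality follows by summing over $j$ first and the second by summing over $h$ first. This proves the claim.

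With $d$ the divisor function, \eqref{double} now gives $K_k^*/k\le\sqrt2\,d(u)/\sqrt u$. Every prime factor of $v$ is repeated, so $v=v_1^2v_2^3$ for some positive integers $v_1,v_2$. Since $\sum_{u\le Y}d(u)/\sqrt u\le2\sqrt Y(1+\log Y)$ for $Y\ge1$, we conclude that
\[\sum_{k\le X}\frac{K_k^*}k\ll\sqrt X\log X\sum_{v_1,v_2\le X}\frac1{v_1v_2^{3/2}}\ll\sqrt X\log^2X.\qedhere\]
\end{proof}

\section{Asymptotics for $A\left(\frac ac;n\right)$}\label{Proof}
In this section we prove Theorem \ref{MainThm}. By Lemma \ref{coeff} we have $A(\alpha;n)=\sum_{k\le2\sqrt n}A_k$, where $A_k$ is the $k$-th term on the right of \eqref{dissection}. Fix $k$ and $z$ as in that formula, so that $y_1\ge\frac18$. By \eqref{Pbar},
\begin{equation}\label{integrand}
\psi(\tau_1)F(\tau)=2^{-\widetilde k/2}\tan(\pi\alpha)\,\Omega_{h,k}\,z^{-\frac12}\cdot W\cdot Q^{-\widetilde k/16}zS(\tau),\qquad W:=\psi(\tau_1)H.
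\end{equation}
Using \eqref{Strans}, we split $Q^{-\widetilde k/16}zS(\tau)=\Pi+R$. Here $\Pi:=0$ for even $k$, and for odd $k$
\begin{equation}\label{Pi}
\Pi:=\beta Q^{-\frac1{16}}+\sum_{\substack{M,J\in\Z\\\mu\nu<1/16}}e\left(\frac{MJh'}k\right)\chi(\mu,\nu)Q^{\mu\nu-\frac1{16}}.
\end{equation}

\subsection{The principal part}
Let $k$ be odd. By \eqref{easy}, a non-zero term of the sum in \eqref{Pi} has $0<|\mu|<\frac14$. If $c\mid k$, then $\mu\in\Z$, so $\Pi=\beta Q^{-1/16}$. If $c\nmid k$, then $\beta=0$, and with $\sigma:=\sgn\mu$ the only possibilities are
\[\lambda<\tfrac14,\quad\mu=\lambda,\quad M=-f,\quad\sigma=1\qquad\text{or}\qquad\lambda>\tfrac34,\quad\mu=\lambda-1,\quad M=-f-1,\quad\sigma=-1.\]
The number $\mu+\nu=M+J+\frac k2$ has sign $\sigma$, so it equals $\sigma(r+\frac12)$ for an integer $r\ge0$. Conversely, each $r\ge0$ gives $\sigma\nu=r+\frac12-|\mu|>|\mu|$, and so $\chi(\mu,\nu)=2\sigma$. Comparing with \eqref{delta}, we find
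\[\tfrac1{16}-\mu\nu=\left(\tfrac14-|\mu|\right)^2-r|\mu|=\delta_{c,k,r},\qquad MJ+\tfrac12Mk=M\left(\sigma\left(r+\tfrac12\right)-M\right)=m_{a,c,k,r}.\]
Since $|\mu|\ge1/c$, only $O(1)$ values of $r$ have $\delta_{c,k,r}>0$. Since $h'$ is even, $e(MJh'/k)=e(m_{a,c,k,r}h'/k)$. Consequently, for odd $k$,
\begin{equation}\label{main}
\frac{\tan(\pi\alpha)}{\sqrt2}\hsum\Omega_{h,k}\,e\left(-\frac{nh}k\right)\Pi=\begin{cases}iB_{a,c,k}(-n,0)\,Q^{-1/16}&\text{if }c\mid k,\\[4pt]
\displaystyle2\sum_{r\ge0,~\delta_{c,k,r}>0}D_{a,c,k}(-n,m_{a,c,k,r})\,Q^{-\delta_{c,k,r}}&\text{if }c\nmid k.\end{cases}
\end{equation}

\subsection{Estimates for the remainder}
Let $k$ be of either parity. For a function $U$ of $h$, let $\|U\|$ be the infimum of $\sum_m|u_m|$ over all representations $U(h)=\sum_{m\in\Z}u_me(mh'/k)$. This is a norm with $\|UV\|\le\|U\|\|V\|$, and
\begin{equation}\label{norm}
\left|\hsum\Omega_{h,k}\,e\left(-\frac{nh}k\right)U(h)\right|\le K_k^*\|U\|.
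\end{equation}
We bound $\beta$, $R$ and $W$ in this norm.

If $c\mid k$, then $\beta$ is $O(1)$ and depends only on $h'$ modulo $c$ (for odd $k$, because $c$ is odd and $h'$ is even). So it is a combination, with bounded coefficients, of the $c$ functions $e(jh'/c)$, each of which has the form $e(mh'/k)$. Thus $\|\beta\|\ll1$, and hence $\|\Pi\|\ll e^{\pi y_1/8}$. By \eqref{norm}, each of the sums $B_{a,c,k}$ and $D_{a,c,k}$ in \eqref{main} is $O(K_k^*)$.

Next, \eqref{Strans} and \eqref{easy} give
\[\|R\|\le\|\beta\|+2\sum_{\substack{M,J\in\Z\\\mu\nu>0,~\mu\nu\ge\widetilde k/16}}e^{-2\pi y_1(\mu\nu-\widetilde k/16)}+\sum_{M,J\in\Z}e^{-\pi y_1(\mu^2+\nu^2-\widetilde k/8)}.\]
As $\mu+\nu\in\Z+\frac k2$, we have $\mu^2+\nu^2\ge\frac12(\mu+\nu)^2\ge\widetilde k/8$. So no term of the two series increases with $y_1$, and we may replace $y_1$ by $\frac18$. The pairs $(\mu,\nu)$ are distinct points of $(\frac1{2c}\Z)^2$, whence
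\[\|R\|\ll1+\sum_{j,l\ge1}e^{-\frac{\pi jl}{16c^2}}+\sum_{j,l\in\Z}e^{-\frac{\pi(j^2+l^2)}{32c^2}}\ll1.\]

Finally, $\tau_1$ differs from $h'/k$ by a number independent of $h$. For $\frac18\le y_1\le2$, the Fourier coefficients of the smooth function $x\mapsto\psi(x+iy_1)$ are $O(1/(1+m^2))$ uniformly, while $\psi(\tau_1)=1$ for $y_1\ge2$. Hence $\|\psi(\tau_1)-1\|\ll e^{-\pi y_1}$. The factor $H$ is one of two fixed power series, convergent in the unit disc and with constant term $1$. Its argument is $q_1$ for even $k$, and
\[e(\tau_1/2)=e\left(\frac{k+1}2\cdot\frac{h'}k\right)Q^{\frac12}\]
for odd $k$. Either argument has norm at most $e^{-\pi y_1}\le e^{-\pi/8}$, so $\|H-1\|\ll e^{-\pi y_1}$. It follows that $\|W-1\|\ll e^{-\pi y_1}$.

Together these bounds give
\[\|W(\Pi+R)-\Pi\|\le\|W-1\|\|\Pi\|+\|W\|\|R\|\ll1.\]
We have $|e^{2\pi nz/k}|=e^{2\pi}$. By \eqref{norm}, replacing $W(\Pi+R)$ by $\Pi$ in \eqref{integrand} therefore changes $A_k$ by
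\begin{equation}\label{error}
\ll\frac{K_k^*}k\int_{-T}^T|t|^{-\frac12}dt\ll\frac{K_k^*}{k\,n^{1/4}}.
\end{equation}

\subsection{Evaluation of the main term}
After this replacement the even $k$ contribute nothing. An odd $k$ contributes the right-hand side of \eqref{main} with each $Q^{-\delta}$, where $0<\delta\le\frac1{16}$, replaced by
\[I_k(\delta):=\frac1{ik}\int_{k/n-iT}^{k/n+iT}z^{-\frac12}e^{\frac{2\pi}k\left(nz+\frac\delta z\right)}dz.\]
Extend the path to a Hankel contour by the two horizontal rays running left from its endpoints. On these rays $|z|\ge T$ and $\RE(1/z)\le k/(nT^2)=k/4$, so they contribute
\[\ll\frac1{k\sqrt T}\int_{-\infty}^{k/n}e^{\frac{2\pi ns}k}ds\ll n^{-\frac34}.\]
On the full contour $1/z$ is bounded, so we may expand $e^{2\pi\delta/(kz)}$ and integrate termwise. Hankel's formula $\frac1{2\pi i}\int z^{-s}e^z\,dz=1/\Gamma(s)$ gives the value
\[\frac{2\pi}k\sum_{j\ge0}\frac{(2\pi\delta/k)^j(2\pi n/k)^{j-\frac12}}{j!\,\Gamma(j+\frac12)}=\sqrt{\frac2{kn}}\cosh\left(\frac{4\pi\sqrt{\delta n}}k\right).\]
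The hyperbolic cosine differs from the hyperbolic sine by at most $1$, and it is bounded if $k>\sqrt n$. Moreover, $n^{-3/4}\ll(kn)^{-1/2}\ll k^{-1}n^{-1/4}$ for $k\le2\sqrt n$. Hence
\[I_k(\delta)=\sqrt{\frac2{kn}}\sinh\left(\frac{4\pi\sqrt{\delta n}}k\right)+O\left(\frac1{k\,n^{1/4}}\right),\]
and for $k>\sqrt n$ the first term is absorbed by the second.

Inserting this into \eqref{main} and summing over odd $k\le\sqrt n$ produces exactly the two sums in Theorem \ref{MainThm}. Since \eqref{main} has $O(1)$ terms, each with coefficient $O(K_k^*)$, the error for each $k\le2\sqrt n$ is again of the size \eqref{error}. By Lemma \ref{Kloost}, the total error is
\[\ll n^{-\frac14}\sum_{k\le2\sqrt n}\frac{K_k^*}k\ll\log^2n.\]
This completes the proof of Theorem \ref{MainThm}.\qed

\end{document}
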